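\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\pf}{pf}

\begin{document}
\title{Algebraic Algorithms for $f$-Factors from Ordinary Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a multigraph $G=(V,E)$ with prescribed degrees $f$. Gabow and
Sankowski gave Las Vegas algorithms that find an $f$-factor in time
$O(f(V)^\omega)$ and, for integral weights of magnitude at most $W$, a maximum
weight $f$-factor in time $\tilde O(Wf(V)^\omega)$. We give a short proof of
both bounds. It uses no $f$-factor blossoms and no linear programming duality.
It works with ordinary matchings in a classical gadget graph, and the
structure of optimum solutions comes from one exchange along an alternating
path.
\end{abstract}

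\section{Introduction}

The $f$-factor problem includes matching, $b$-matching and network flow as
special cases. Given a multigraph $G=(V,E)$ and $f:V\to\mathbb Z_+$, it asks for
a set of edges in which every vertex $v$ has degree $f(v)$. Write $\phi=f(V)$.
This paper gives a new proof of the main result of Gabow and Sankowski
\cite{GS,GSj}.

\begin{theorem}\label{main}
After linear-time preprocessing of $G$,
\begin{itemize}
\item[(a)] in time $O(\phi^\omega)$ one can find an $f$-factor or prove that
none exists;
\item[(b)] if an $f$-factor exists and the edges have integral weights of
magnitude at most $W\ge1$, in time $\tilde O(W\phi^\omega)$ one can find an
$f$-factor of maximum weight.
\end{itemize}
The time bounds are worst-case. The algorithms never give a wrong answer. They
may report failure, but with high probability they do not.%
\footnote{The conventions are those of \cite{GS}. Multiplying $n\times n$
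matrices takes $O(n^\omega)$ field operations, where $\omega>2$, and $\tilde O$
hides powers of $\log(W\phi)$. The preprocessing discards useless edges.}
\end{theorem}

\begin{center}
\begin{tabular}{|l|l|}\hline
Time & Author\\ \hline
$O(\phi(m+n\log n))$ & Gabow \cite{G18}\\ \hline
$\tilde O(mn^{2/3}\log W)$, simple graphs & Duan, He and Zhang \cite{DHZ}\\ \hline
$\tilde O(m\sqrt\phi\,\log W)$ & Gabow \cite{G20}\\ \hline
$\tilde O(W\phi^\omega)$ & Gabow and Sankowski \cite{GS,GSj}; new proof here\\ \hline
\end{tabular}

\smallskip
{\bf Table 1:} Maximum weight $f$-factors, for $n$ vertices and $m$ edges.
\end{center}

The proof in \cite{GS} works on $G$ directly. It imports Gabow's theory of
$f$-factor duals, unifactors and shrinking \cite{G12}. It then analyzes three
types of edges to recover the vertex set and the incident edge set of every
blossom, and builds substitutes for contracted blossoms. A separate
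cancellation argument justifies its $\phi\times\phi$ matrix. The journal
version \cite{GSj} also rests on the structure of optimum $f$-factor blossoms.

We use instead a textbook reduction to perfect matching, which goes back to
Tutte \cite{Tutte,Sch}. Its graph $H$ can have $\Theta(\phi^2)$ vertices, far
too many for a black-box algebraic matching algorithm. But $H$ has only
$O(\phi^2)$ edges, so all combinatorial work can be done on it explicitly. Only
the linear algebra has to be compressed, and a Schur complement does that.

Most ingredients have earlier sources. The vertex duals $\pi$, the edge values
$\zeta$, their threshold graphs and the top-down assembly of a matching are due
to Gabow \cite{G12} and Cygan, Gabow and Sankowski \cite{CGS}. These papers and
\cite{GS} are the closest earlier work. We prove what we need about these
objects by the shortest-distance argument familiar from Gallai's lemma
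\cite{LP}, which Schrijver \cite{Sch83} used with weights. Related ideas are
Seb\H o's level sets \cite{Sebo} and the weight decomposition of Huang and
Kavitha \cite{HK}. The Tutte matrix of $H$ was used in \cite{Ganian}. Apart
from loops our compressed matrix is that of \cite{GS}, an instance of
Lov\'asz's matroid parity matrix \cite{Lov}; sparse and compact forms of the
latter are well known \cite{GI,CLL}. As in \cite{GS} we get the duals from one
linear system, and delete edges by a recursion modelled on Harvey's
\cite{Harvey}. The certificate of nonexistence follows Cheriyan \cite{Cher}.

Faster algorithms for cardinality matching have recently been announced
\cite{OAI,LLZ}, and \cite{OAI} covers unweighted $f$-factors. These results are
stated without weights and need much more machinery. We do not use them.

In summary, the simplifications are these:

$\bullet$ two short lemmas on ordinary matchings replace the blossom theory
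(Lemmas \ref{gallai} and \ref{quotient});

$\bullet$ the symmetry of $H$ replaces the incident edge sets and blossom
substitutes (Lemma \ref{small});

$\bullet$ block elimination replaces the cancellation argument (equation
\eqref{schur});

$\bullet$ one recursion handles simple graphs, parallel edges and loops
(Algorithm \ref{prune}).

\paragraph*{Organization of the paper}
Sections \ref{defs} and \ref{prelim} fix notation and state the algebraic tools
we cite. The only other result we cite is the Gallai--Edmonds theorem, used
just to certify that no $f$-factor exists. Sections \ref{matching} and
\ref{factors} reduce the weighted problem to the unweighted one, given the
vertex duals. Section \ref{det} defines the matrices. Section \ref{unweighted}
proves Theorem \ref{main}(a). Section \ref{duals} finds the duals and proves
Theorem \ref{main}(b).

\section{Problem definitions}\label{defs}

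For a function $g$ and a set $S$ we write $g(S)=\sum_{s\in S}g(s)$. Symmetric
difference is written $\oplus$. A matching \emph{misses} the vertices it does
not cover, and it is \emph{near-perfect} if it misses exactly one. A graph is
\emph{critical} if every vertex is missed by some near-perfect matching.

The multigraph $G$ has edge weights $w$. Parallel edges may have different
weights, and a loop adds 2 to the degree of its vertex. The preprocessing
deletes every vertex with $f(v)=0$. It then keeps only the $\min\{f(u),f(v)\}$
heaviest edges joining any $u$ and $v$. An $f$-factor cannot use more edges
than that, so feasibility and the optimum weight are unchanged. We number the
vertices, and write every edge as $uv$ with $u\le v$.

\section{Algebraic preliminaries}\label{prelim}

We compute in a field $K$ of odd prime order. The order is a large fixed power
of $2W\phi$, up to a constant factor, with $W=1$ in the unweighted case. Such a
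prime is found by sampling, and a field operation takes constant time. Every
analysis below excludes polynomially many bad events, each of probability at
most $\phi/|K|$. So the failure probability can be made at most
$(2\phi)^{-\kappa}$ for any constant $\kappa$. This is what ``with high
probability'' means. We use the following standard facts.

\begin{itemize}
\item[(F1)] A nonzero polynomial of degree $d$ over $K$ vanishes at a random
point with probability at most $d/|K|$ \cite{Schwartz,Zippel}.

\item[(F2)] Let $T$ be skew-symmetric. Its Pfaffian $\pf T$ is a signed sum,
over all partitions of the indices into pairs, of the products of the
corresponding entries, and $\det T=(\pf T)^2$. The rank of $T$ is the largest
order of a nonsingular principal submatrix. Suppose $T$ has odd order, and
$T_{-x}$ is $T$ without row and column $x$. Then for suitable signs the vector
$(\pm\pf T_{-x})_x$ is in the kernel of $T$.

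\item[(F3)] The determinant, the inverse and a kernel basis of an $n\times n$
matrix over $K$ can be found in time $O(n^\omega)$ \cite{BH,IMH}.

\item[(F4)] For a nonsingular $B\in K[z]^{n\times n}$ of degree at most $d\ge1$
and $c\in K^n$, both $\det B$ and $B^{-1}c$ can be found in time
$\tilde O(dn^\omega)$, with high probability \cite{Stor}.

\item[(F5)] (Sherman--Morrison--Woodbury.) Let $A$ be nonsingular,
$B=U^TA^{-1}U$ and $A'=A-U\Delta U^T$. Then $\det A'=\det A\cdot\det(I-B\Delta)$.
If this is nonzero then $U^TA'^{-1}U=(I-B\Delta)^{-1}B$.
\end{itemize}

\section{Weighted matching}\label{matching}

This section concerns ordinary matchings in a connected critical graph $\Gamma$
with integral weights $w$. For a vertex $x$ let $M_x$ be a maximum weight
perfect matching of $\Gamma-x$. Define
\[
\pi(x)=w(M_x),\qquad \zeta(xy)=w(xy)+\pi(x)+\pi(y).
\]
We call the numbers $\pi(x)$ the \emph{vertex duals}. Every perfect matching $M$
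of $\Gamma-x$ satisfies
\begin{equation}\label{shift}
\zeta(M)=w(M)-\pi(x)+\pi(V(\Gamma)).
\end{equation}
This is at most $\pi(V(\Gamma))$, with equality for $M_x$. So \emph{every $M_x$
maximizes $\zeta$ over all near-perfect matchings}.

\subsection{The threshold graphs}

For real $\tau$, call a matching $N$ \emph{$\tau$-optimal} if it maximizes
$\zeta(N)-\tau|N|$ over the matchings of all sizes.

\begin{lemma}\label{gallai}
Let $N$ be $\tau$-optimal.

(i) For any vertex $x$, some $\tau$-optimal matching misses $x$ and all but at
most one of the vertices missed by $N$.

(ii) No two vertices missed by $N$ are joined by a path of edges with
$\zeta>\tau$.
\end{lemma}

\begin{proof}
(i) We may assume $N$ covers $x$. The component of $N\oplus M_x$ containing $x$
is then a path $P$ that starts at $x$ with an edge of $N$. Since $M_x$ covers
all other vertices, $P$ ends with an edge of $M_x$, at a vertex $y$ missed by
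$N$. The matching $M_x\oplus P$ is near-perfect, so
$\zeta(P\cap N)\le\zeta(P\cap M_x)$. Hence $N\oplus P$, which has the same size
as $N$, is $\tau$-optimal. It misses the same vertices as $N$, with $x$ in
place of $y$.

(ii) Over all $\tau$-optimal matchings take a shortest such path, with ends $u$
and $v$. It is not a single edge, since adding that edge would improve the
matching. So it has an interior vertex $x$. By (i) some $\tau$-optimal matching
misses $x$ and one of $u,v$. This gives a shorter path, a contradiction.
\end{proof}

For an integer $t$, the \emph{threshold graph} $\Gamma_t$ is the spanning
subgraph of edges with $\zeta\ge t$. We identify its components with their
vertex sets. Let $C$ be a component of $\Gamma_t$ and $x\in C$. The
\emph{children} of $C$ (at $t$) are the components of $\Gamma_{t+1}$ inside
$C$. The \emph{quotient} $Q_t(C,x)$ is the simple graph whose nodes are the
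children not containing $x$. Two nodes are adjacent if an edge of $\Gamma_t$
joins them.

\begin{lemma}\label{quotient}
Every component of a threshold graph has odd size, and every quotient has a
perfect matching.
\end{lemma}

\begin{proof}
Take $t,C,x$ as above. Let $\tau=t-\epsilon$ with
$0<\epsilon<1/|V(\Gamma)|$. By Lemma \ref{gallai}(i) some $\tau$-optimal
matching $N$ misses $x$. It has no edge with $\zeta<\tau$, so
$N\subseteq\Gamma_t$. By Lemma \ref{gallai}(ii), $N$ matches $C-x$ perfectly.
This proves the first assertion.

$N$ maximizes the sum of the integer $\zeta(N)-t|N|$ and the number
$\epsilon|N|\in[0,1)$. So $N$ is $t$-optimal too. So is
$N'=N\cap\Gamma_{t+1}$, since the dropped edges have $\zeta=t$. The children
are odd, so Lemma \ref{gallai}(ii) shows that $N'$ misses exactly one vertex in
each child. One of these vertices is $x$. The others are paired by the edges of
$N-N'$ in $C$, and this is a perfect matching of $Q_t(C,x)$.
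\end{proof}

\subsection{Finding a maximum weight matching}

The components of all the threshold graphs form a tree under inclusion. Its
root is $V(\Gamma)$ and its leaves are the single vertices. To match $\Gamma-r$
we traverse this tree by calling \textsc{Match}$(V(\Gamma),r)$. Lemma
\ref{quotient} shows that line 3 can always be carried out.

\begin{algorithm}[H]
\caption{\textsc{Match}$(C,x)$, for a component $C$ of a threshold graph and
$x\in C$.}
\begin{algorithmic}[1]
\State If $C=\{x\}$ return $\emptyset$
\State Let $t$ be the largest integer such that $C$ is a component of $\Gamma_t$
\State Find a perfect matching of $Q_t(C,x)$, and represent it by a set $N$ of
edges of $\Gamma_t$
\State In each child $C'$ let $x'$ be the unique vertex that is $x$ or is
covered by $N$
\State Return the union of $N$ and all the sets \textsc{Match}$(C',x')$
\end{algorithmic}
\end{algorithm}

The next lemma does not assume that the duals were computed correctly. This
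will make the algorithm Las Vegas.

\begin{lemma}\label{cert}
Define $\zeta$ from an arbitrary integral function $\pi$. If every execution of
line 3 succeeds, \textsc{Match}$(V(\Gamma),r)$ returns a maximum weight perfect
matching $M$ of $\Gamma-r$.
\end{lemma}

\begin{proof}
By induction \textsc{Match}$(C,x)$ returns a perfect matching of $C-x$ that
lies in every $\Gamma_t$ having $C$ as a component. Every component of every
$\Gamma_t$ gets a call. So for all $t$, $M\cap\Gamma_t$ is a maximum
cardinality matching of $\Gamma_t$.

Any perfect matching $M'$ of $\Gamma-r$ therefore has $|M'|=|M|$ and
$|M'\cap\Gamma_t|\le|M\cap\Gamma_t|$ for all $t$. So the $i$th largest
$\zeta$-value in $M'$ is at most the $i$th largest in $M$, and
$\zeta(M')\le\zeta(M)$. Equation \eqref{shift} holds for any $\pi$, and gives
$w(M')\le w(M)$.
\end{proof}

\section{Weighted $f$-factors}\label{factors}

This section applies \textsc{Match} to the gadget graph, and shows that the
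quotients are small unweighted $f$-factor problems.

\subsection{The gadget graph}

For each $v\in V$ the graph $H$ has a set $S_v$ of $f(v)$ vertices, called
\emph{slots}. For each edge $e=uv$ it has two vertices $e',e''$, called
\emph{ports}. The \emph{middle edge} $e'e''$ weighs $-w(e)$. Edges of weight 0
join $e'$ to all of $S_u$, and $e''$ to all of $S_v$. The number of edges at
slots is at most
\[
\sum_{u\le v}\min\{f(u),f(v)\}\,(f(u)+f(v))\le\sum_{u\le v}2f(u)f(v)\le2\phi^2 .
\]
So $H$ has $O(\phi^2)$ vertices and edges.

In a perfect matching of $H$, the ports of $e$ are matched either to each other
or both to slots. The edges $e$ of the second kind form an $f$-factor $F$, and
the matching weighs $w(F)-w(E)$. Every $f$-factor arises this way. So we seek a
maximum weight perfect matching of $H$.

Form the connected graph $H^+$ by adding a vertex $r$, joined to every slot by
an edge of weight 0.

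\begin{lemma}\label{critical}
If $G$ has an $f$-factor then $H^+$ is critical.
\end{lemma}

\begin{proof}
Let $M$ be a perfect matching of $H$. It suffices to reach every vertex from
$r$ by an $M$-alternating path of even length. If $M$ contains $s'e'$ and
$e''s''$ for slots $s',s''$, the path $r,s',e',e'',s''$ reaches $e'$ and $s''$.
Symmetrically we reach $e''$ and $s'$. This accounts for all slots. If
$e'e''\in M$, take the path to a slot adjacent to $e'$ and append $e',e''$. This
reaches $e''$, and $e'$ is symmetric.
\end{proof}

\subsection{Matching the quotients}

Assume $G$ has an $f$-factor, and run \textsc{Match}$(V(\Gamma),r)$ on
$\Gamma=H^+$ with the correct duals. Consider a quotient $Q=Q_t(C,x)$ in line
3. Let $k_C$ be the number of children of $C$ that contain a slot.

\begin{lemma}\label{small}
Finding a perfect matching of $Q$ reduces, in time nearly linear in the size of
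$Q$, to finding an $f'$-factor in a multigraph $G'$ with $f'(V(G'))\le2k_C$.
\end{lemma}

\begin{proof}
No node of $Q$ contains $r$, since every call with $r\in C$ has $x=r$. Nodes
are connected and odd. So a node without a slot is a single port. Call two
single ports that are adjacent in $Q$ a \emph{pair}; they are the ends of a
middle edge. Partition the nodes outside pairs into \emph{classes}: the nodes
that are single slots of the same $S_v$ form a class, and every other node is a
class by itself.

Permuting $S_v$ is a weight-preserving automorphism of $H^+$, so it preserves
$\pi$ and $\zeta$. Thus the slots of $S_v$ have the same neighbors in every
threshold graph. In particular, in $\Gamma_{t+1}$ they are all isolated or all
in one component. Also no two slots are adjacent. Hence in $Q$:
\begin{itemize}
\item the nodes of a class are nonadjacent and have the same neighbors;
\item of any two adjacent classes, at least one is a single node;
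\item the neighbors of a port in a pair, other than its mate, form one class or
the empty set.
\end{itemize}

The vertices of $G'$ are the classes, and $f'$ gives their sizes. Join any two
adjacent classes by one edge. For each pair whose ports both have a neighboring
class, add an edge (possibly a loop) joining those classes.

A perfect matching of $Q$ has at most one edge between any two classes. These
edges, with the pairs whose ports are not matched to each other, form an
$f'$-factor. Conversely, given an $f'$-factor, assign its edge ends at each
class to distinct nodes of that class, and match every unused pair by its
middle edge. This gives a perfect matching of $Q$.

Finally, $f'(V(G'))$ counts the nodes outside pairs. At most $k_C$ of them
contain a slot. The rest are single ports, all of whose neighbors contain
slots. There are at most $k_C$ of these, since $Q$ has a perfect matching.
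\end{proof}

\begin{lemma}\label{reduction}
Given the duals of $H^+$ and the algorithm of Theorem \ref{main}(a),
\textsc{Match} can be executed in time $\tilde O(\phi^\omega)$, with high
probability.
\end{lemma}

\begin{proof}
Insert the edges of $H^+$ in order of decreasing $\zeta$, keeping the
components in a union-find structure. In time $\tilde O(\phi^2)$ this gives the
tree of components, and for each component the edges of $\Gamma_t$ that join
distinct children. The tree has $O(\phi^2)$ nodes, and an edge is used in at
most one quotient. So the quotients have total size $O(\phi^2)$.

The components that contain a slot form a subtree with $\phi$ leaves, and it
includes every $C$ with $|C|>1$. So $\sum_{|C|>1}(k_C-1)=\phi-1$. Solve the
instances of Lemma \ref{small}, using the same field $K$ for all of them. The
total time is of order
\[
\sum_{|C|>1} k_C^\omega\le2^\omega\sum_{|C|>1}\bigl(1+(k_C-1)^\omega\bigr)
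=O(\phi^2+\phi^\omega).\qedhere
\]
\end{proof}

\section{Determinant formulation}\label{det}

This section writes down the Tutte matrix of $H^+$ and eliminates the ports.
Give each edge at a slot its own indeterminate. Collect the indeterminates at
$e'$, at $e''$ and at $r$ in vectors $a_e$, $b_e$ and $c$ indexed by the slots,
with zeros for nonedges. Thus for $e=uv$, $a_e$ is supported on $S_u$ and $b_e$
on $S_v$. Let $X_e=(a_e\ b_e)$, and let $X$ consist of all the $X_e$ side by
side. Let $J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$, and
let $D$ be block diagonal with blocks $z^{-w(e)}J^{-1}$, for a further
indeterminate $z$. The weighted Tutte matrices of $H$ and $H^+$ are
\[
T=\begin{pmatrix}0&X\\-X^T&D\end{pmatrix},\qquad
T^+=\begin{pmatrix}0&X&-c\\-X^T&D&0\\c^T&0&0\end{pmatrix}.
\]
Now replace all indeterminates except $z$ by independent random elements of
$K$. The degree of a rational function of $z$ is the degree of its numerator
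minus that of its denominator.

\begin{lemma}\label{tutte}
Fix $Y\subseteq V(H^+)$. If $H^+[Y]$ has no perfect matching then
$\pf T^+[Y]=0$. Otherwise, with probability at least $1-\phi/|K|$, $\pf T^+[Y]$
is nonzero and its degree is the maximum weight of a perfect matching of
$H^+[Y]$.
\end{lemma}

\begin{proof}
Before the substitution, a perfect matching $M$ contributes $\pm z^{w(M)}$
times the indeterminates of its edges at slots. There are at most $\phi$ such
edges. They determine $M$, so nothing cancels. Apply (F1) to the coefficient of
the highest power of $z$.
\end{proof}

Define the skew-symmetric $\phi\times\phi$ matrix
\[
A=XD^{-1}X^T=\sum_{e\in E}z^{w(e)}X_eJX_e^T .
\]
Solving the second block row of $T$ shows that for all vectors $p,q,g$,
\begin{equation}\label{schur}
T\binom pq=\binom g0\quad\Longleftrightarrow\quad
Ap=g\ \text{ and }\ q=D^{-1}X^Tp .
\end{equation}
Taking $g=0$ shows that $A$ is nonsingular iff $T$ is. So with probability at
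least $1-\phi/|K|$, \emph{$A$ is nonsingular iff $G$ has an $f$-factor}. The
same holds for any fixed spanning subgraph of $G$, if $A$ is summed over the
edges of that subgraph.

\section{Finding $f$-factors}\label{unweighted}

This section proves Theorem \ref{main}(a). Take $w=0$, so that $A$ and $T$ are
matrices over $K$.

\subsection{Deleting edges}\label{deleting}

Suppose $A$ is nonsingular. Scan the edges in a fixed order. If $A-X_eJX_e^T$
is nonsingular, delete $e$ and replace $A$ by this matrix.

Compare this with the ideal scan, which deletes $e$ iff an $f$-factor remains.
The ideal scan ends with a graph that has an $f$-factor. That factor contains
every edge that was kept, so the kept edges form an $f$-factor. The ideal scan
tests $O(\phi^2)$ subgraphs, and they do not depend on the random choices. So
with high probability our scan makes the same decisions. We check the degrees
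at the end, and report failure if they are wrong.

It remains to do the scan quickly. Number the slots so that each $S_v$ is an
interval. Take a grid with rows and columns indexed by the slots, padded to
make its side a power of 2. Place the $i$th copy of $uv$ in the row of the
$i$th slot of $u$ and the column of the $i$th slot of $v$. The preprocessing
makes this possible, and a cell gets at most one edge. We scan the grid
recursively by quadrants.

For a square $R=R_1\times R_2$ of side $k$, let $U_R$ be the matrix with the
following columns:
\begin{itemize}
\item the unit vectors of the slots in $R_1\cup R_2$;
\item for each $e=uv$ placed in $R$, the vector $a_e$ if
$S_u\not\subseteq R_1$, and the vector $b_e$ if $S_v\not\subseteq R_2$.
\end{itemize}
At most two intervals $S_u$ meet $R_1$ without lying in it. For a fixed $u$, a
grid column holds at most one edge $uv$. So at most $2k$ vectors $a_e$ are
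listed, and likewise at most $2k$ vectors $b_e$. Thus $U_R$ has at most $6k$
columns.

For $e$ placed in $R$, each of $a_e,b_e$ is a column of $U_R$ or is supported on
$R_1\cup R_2$. So $X_e=U_RL$ for an explicit matrix $L$. For the same reason
each quadrant $R'$ has $U_{R'}=U_RL$, for a matrix $L$ that can be written down
in time $O(k^2)$.

The procedure below receives $B=U_R^TA^{-1}U_R$ for the current $A$. It scans
the edges in $R$, and returns $\Delta$ such that the new $A$ equals
$A-U_R\Delta U_R^T$. It never forms $A$ or $U_R$.

\begin{algorithm}[H]
\caption{\textsc{Prune}$(R,B)$, which scans the edges placed in the square $R$.}
\label{prune}
\begin{algorithmic}[1]
\State $\Delta:=0$
\If{$R$ is a single cell holding an edge $e$}
\State Write $X_e=U_RL$
\State If $\det(I-BLJL^T)\ne0$, delete $e$ and set $\Delta:=LJL^T$
\ElsIf{$R$ has more than one cell}
\For{each quadrant $R'$ of $R$}
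\State Write $U_{R'}=U_RL$
\State $\Delta:=\Delta+L\cdot\textsc{Prune}\bigl(R',\,L^T(I-B\Delta)^{-1}BL\bigr)\cdot L^T$
\EndFor
\EndIf
\State Return $\Delta$
\end{algorithmic}
\end{algorithm}

By (F5), line 4 is the required test and line 8 passes the required matrix. For
the whole grid $U_R=I$, so the first call has $B=A^{-1}$. By (F3) the time for
side $k$ satisfies $\theta(k)=4\theta(k/2)+O(k^\omega)$. Since $\omega>2$ the
total is $O(\phi^\omega)$.

The same recursion builds $A$ in the first place. Omit $B$ and let every test
succeed. Then the value returned for the whole grid is $\sum_eX_eJX_e^T=A$.

\subsection{Certifying nonexistence}

Suppose $A$ is singular. We look for a set $Z$ such that $H-Z$ has more than
$|Z|$ odd components. Such a set rules out a perfect matching of $H$, and it can
be checked in time $O(\phi^2)$. The Gallai--Edmonds theorem \cite{LP} supplies
one: if $H$ has no perfect matching, and $Y$ is the set of vertices missed by
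some maximum cardinality matching, then the neighbors of $Y$ outside $Y$ form
such a set $Z$.

To find $Y$, apply Lemma \ref{tutte} to the vertex set of one maximum matching
in each of the graphs $H$ and $H-x$. With (F2) this shows that with high
probability, the ranks of $T$ and of every $T_{-x}$ are twice the corresponding
matching numbers. Then $x\in Y$ iff $T_{-x}$ has the same rank as $T$. By
skew-symmetry this holds iff column $x$ is a combination of the other columns,
that is, iff some kernel vector of $T$ is nonzero at $x$.

So with high probability $Y$ is the support of a random kernel vector of $T$.
By \eqref{schur} such a vector is $(p,D^{-1}X^Tp)$ for a random $p$ in the
kernel of $A$. It is found in time $O(\phi^\omega)$, since $X$ has $O(\phi^2)$
nonzero entries. We answer ``no $f$-factor'' if the resulting $Z$ passes the
check, and report failure otherwise. This proves Theorem \ref{main}(a).

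\section{Finding the vertex duals}\label{duals}

This section computes $\pi$ for $H^+$, and then assembles the weighted
algorithm. Adding an integer constant to $\pi$ only renumbers the threshold
graphs, so the differences $\pi(x)-\pi(r)$ suffice.

\begin{lemma}\label{potentials}
If $G$ has an $f$-factor, all values $\pi(x)-\pi(r)$ for $x\in V(H^+)$ can be
found in time $\tilde O(W\phi^\omega)$, with high probability.
\end{lemma}

\begin{proof}
By Lemmas \ref{critical} and \ref{tutte} we may assume that every
$\pf T^+_{-x}$ is nonzero and has degree $\pi(x)$. In particular $T=T^+_{-r}$
and $A$ are nonsingular, and $T^+$ has a one-dimensional kernel. Let
$p=A^{-1}c$ and $q=D^{-1}X^Tp$. The vector $(p,q,1)$ lies in that kernel, by
\eqref{schur} and because $c^Tp=p^TA^Tp=0$. By (F2) its entry at $x$ is
$\pm\pf T^+_{-x}/\pf T^+_{-r}$, which has degree $\pi(x)-\pi(r)$. So we need
only the degrees of the entries of $p$ and $q$.

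Build the coefficient of each power of $z$ in $A$ as in Section \ref{deleting},
in total time $O(W\phi^\omega)$. The matrix $z^WA$ is polynomial of degree at
most $2W$. So (F4) gives $\delta=\det(z^WA)$ and the polynomial vector
$h=\delta p$, both of degree $O(W\phi)$. This settles $p$.

The entries of $q$ at $e'$ and $e''$ are $z^{w(e)}b_e^Th/\delta$ and
$-z^{w(e)}a_e^Th/\delta$. So it remains to find $\deg a^Th$ for every column
$a$ of $X$. Write $h=\sum_jh_jz^j$ with $h_j\in K^\phi$. Choose new independent
random $\rho_j\in K$, and tabulate all the vectors
\[
\sigma_i=\sum_{j\ge i}\rho_jh_j
\]
in time $O(W\phi^2)$. The scalar $a^T\sigma_i$ is zero if $i>\deg a^Th$, and is
uniformly distributed otherwise. So with high probability, for all $a$ and $i$
it is nonzero exactly when $i\le\deg a^Th$. Binary search then finds each
degree with $O(\log(W\phi))$ inner products. Since $X$ has $O(\phi^2)$ nonzero
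entries, all the searches take time $\tilde O(\phi^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Build $H^+$, compute its duals by Lemma \ref{potentials}, and run
\textsc{Match}$(V(H^+),r)$ as in Lemma \ref{reduction}. Output the edges of $G$
whose middle edges are not in the resulting matching. With high probability
every step succeeds, in total time $\tilde O(W\phi^\omega)$.

Check that each matching found in line 3 of \textsc{Match} is a perfect
matching of its quotient. Report failure if a check fails, a step cannot be
carried out, or the time bound is exceeded. By Lemma \ref{cert}, any output is
a maximum weight $f$-factor, whatever the random choices were.
\end{proof}

\section{Conclusions and open problems}

Theorem \ref{main} needs no combinatorial structure beyond that of ordinary
matching. It includes perfect $b$-matching: give each edge $uv$ multiplicity
$\min\{b(u),b(v)\}$. Two questions remain.

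$\bullet$ Gabow and Sankowski also describe the optimum $f$-factor blossoms
explicitly, and construct a generalized shortest-path tree for conservative
undirected graphs. We have not rederived these structures. Does Lemma
\ref{quotient} give a short route to them?

$\bullet$ Once the duals are known, the remaining work is cardinality matching
on quotients of total size $O(\phi^2)$, to which \cite{OAI} applies. Can the
duals be found in time $\phi^{2+o(1)}\log(2W)$?

\begin{thebibliography}{99}\small

\bibitem{BH} J.~Bunch and J.~Hopcroft. Triangular factorization and inversion
by fast matrix multiplication. \emph{Math. Comp.}, 28:231--236, 1974.

\bibitem{Cher} J.~Cheriyan. Randomized $\tilde O(M(|V|))$ algorithms for
problems in matching theory. \emph{SIAM J. Comput.}, 26(6):1635--1655, 1997.

\bibitem{CLL} H.~Y. Cheung, L.~C. Lau, and K.~M. Leung. Algebraic algorithms
for linear matroid parity problems. \emph{ACM Trans. Algorithms}, 10(3), 2014.

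\bibitem{CGS} M.~Cygan, H.~N. Gabow, and P.~Sankowski. Algorithmic applications
of Baur-Strassen's theorem: shortest cycles, diameter and matchings. In
\emph{Proc. FOCS}, pages 531--540, 2012. arXiv:1204.1616.

\bibitem{DHZ} R.~Duan, H.~He, and T.~Zhang. A scaling algorithm for weighted
$f$-factors in general graphs. arXiv:2003.07589, 2020.

\bibitem{G12} H.~N. Gabow. A combinatoric interpretation of dual variables for
weighted matching and $f$-factors. \emph{Theoret. Comput. Sci.}, 454:136--163,
2012.

\bibitem{G18} H.~N. Gabow. Data structures for weighted matching and extensions
to $b$-matching and $f$-factors. \emph{ACM Trans. Algorithms}, 14(3), 2018.

\bibitem{G20} H.~N. Gabow. A weight-scaling algorithm for $f$-factors of
multigraphs. arXiv:2010.01102, 2020.

\bibitem{GS} H.~N. Gabow and P.~Sankowski. Algebraic algorithms for
$b$-matching, shortest undirected paths, and $f$-factors. arXiv:1304.6740,
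2013.

\bibitem{GSj} H.~N. Gabow and P.~Sankowski. Algorithms for weighted matching
generalizations I and II. \emph{SIAM J. Comput.}, 50(2), 2021.

\bibitem{Ganian} R.~Ganian, N.~S. Narayanaswamy, S.~Ordyniak, C.~S. Rahul, and
M.~S. Ramanujan. On the complexity landscape of connected $f$-factor problems.
arXiv:1812.02037, 2018.

\bibitem{GI} J.~Geelen and S.~Iwata. Matroid matching via mixed skew-symmetric
matrices. \emph{Combinatorica}, 25:187--215, 2005.

\bibitem{Harvey} N.~J.~A. Harvey. Algebraic algorithms for matching and matroid
problems. \emph{SIAM J. Comput.}, 39(2):679--702, 2009.

\bibitem{HK} C.-C. Huang and T.~Kavitha. Efficient algorithms for maximum
weight matchings in general graphs with small edge weights. In \emph{Proc.
SODA}, 2012.

\bibitem{IMH} O.~H. Ibarra, S.~Moran, and R.~Hui. A generalization of the fast
LUP matrix decomposition algorithm and applications. \emph{J. Algorithms},
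3:45--56, 1982.

\bibitem{LLZ} G.~Z. Li, J.~Li, and J.~Zhang. Maximum cardinality matching in
$n^{2+o(1)}$ time. arXiv:2610.40591, 2026.

\bibitem{Lov} L.~Lov\'asz. On determinants, matchings and random algorithms. In
\emph{Fundamentals of Computation Theory}, pages 565--574, 1979.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. Akad\'emiai
Kiad\'o, 1986.

\bibitem{OAI} OpenAI. Almost-linear-time maximum-cardinality matching in
general graphs. Preprint, github.com/openai/math, 2026.

\bibitem{Sch83} A.~Schrijver. Short proofs on the matching polyhedron.
\emph{J. Combin. Theory Ser. B}, 34:104--108, 1983.

\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and
Efficiency}. Springer, 2003.

\bibitem{Schwartz} J.~T. Schwartz. Fast probabilistic algorithms for
verification of polynomial identities. \emph{J. ACM}, 27:701--717, 1980.

\bibitem{Sebo} A.~Seb\H o. Undirected distances and the postman-structure of
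graphs. \emph{J. Combin. Theory Ser. B}, 49:10--39, 1990.

\bibitem{Stor} A.~Storjohann. High-order lifting and integrality certification.
\emph{J. Symbolic Comput.}, 36:613--648, 2003.

\bibitem{Tutte} W.~T. Tutte. A short proof of the factor theorem for finite
graphs. \emph{Canad. J. Math.}, 6:347--352, 1954.

\bibitem{Zippel} R.~Zippel. Probabilistic algorithms for sparse polynomials. In
\emph{Proc. EUROSAM}, pages 216--226, 1979.

\end{thebibliography}
\end{document}
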